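\documentclass[secnumarabic,amssymb,amsmath,aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\proofof}{\noindent{\it Proof.} }
\newcommand{\finproof}{\hfill$\square$\medskip}

\begin{document}

\title{A geodesically complete inflationary quintessential model with flat spatial sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Within General Relativity, we construct a universe driven by one canonical scalar field that passes through inflation, a stiff era and late acceleration, has exactly flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) sections, and has no initial singularity. It is one half of a real-analytic, globally hyperbolic solution that obeys the dominant energy condition and in which every geodesic is complete. We also determine all the flat solutions that can be completed. For a non-negative potential $V$, a completion with a $C^2$ metric exists if and only if the field comes from a maximum with $V_{\varphi\varphi}\leq-4H^2$. The metric and the field can be taken smooth if and only if $V_{\varphi\varphi}=-p(p+3)H^2$ there, with $p$ a positive integer. As a consequence, a single-field inflationary history can be made complete by changing its potential only before the observable window. Our explicit potential is elementary, and in the slow-roll approximation it gives $n_s\cong0.966$--$0.974$ and $r\cong(2$--$3)\times10^{-5}$, in agreement with Planck, ACT and BICEP/Keck.
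\end{abstract}

\maketitle

\section{Introduction}

The known history of the universe begins and ends with a period of accelerated expansion. Quintessential inflation \cite{spokoiny,pv} attributes both periods to one scalar field and joins them by a stiff era, during which the universe is reheated. It is natural to ask whether such a unified history can also dispense with the big bang. De Haro, Amor\'os and Pan \cite{hap} gave a partial answer. They found an analytic flat FLRW model whose energy density diverges only in the infinite past of the comoving observers. As they pointed out, however, light rays and non-comoving particles reach that divergence in finite affine or proper time, as one expects from the Borde-Guth-Vilenkin theorem \cite{bgv}.

The usual ways of obtaining a complete inflationary universe in General Relativity are to violate the null energy condition (NEC) or to add positive spatial curvature \cite{em,el,easson}. Burwig and Easson \cite{be} have proved that one of the two is unavoidable for a non-static spacetime covered by a single FLRW chart. This leaves the possibility that the flat universe is only a part of spacetime, as happens in de Sitter space \cite{ag}. Yoshida and Quintin \cite{yq} found that the past boundary is singular when $\dot H/a^2$ diverges, and they gave a complete cyclic toy geometry. Geshnizjani, Ling and Quintin \cite{glq} then proved sufficient conditions for extending the metric across that boundary. These criteria are local. They do not say whether the extension is complete and causally well behaved, or whether it solves the same field equations.

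In the present work we settle these global questions. The idea is to let the scale factor run through negative values in the classical embedding of a flat FLRW universe in five-dimensional Minkowski space. This gives a closed hypersurface on which the geodesic equations can be controlled directly. It leads to a necessary and sufficient condition for a completion to exist, first in terms of the background (Theorem \ref{th1}) and then in terms of the potential (Theorem \ref{th2}). We use this condition to build a quintessential model that is geodesically complete (Theorem \ref{th3}). To our knowledge, it is the first complete model with flat sections and a canonical field that both satisfies the dominant energy condition and fits the measured spectrum.

The plan of the paper is the following. Section \ref{model} constructs the complete spacetime. Section \ref{field} characterizes the potentials that produce it and presents the explicit one. Sections \ref{pert} and \ref{reheat} deal with perturbations and reheating. Unlike the theorems, they rely on the customary slow-roll and order-of-magnitude approximations. Section \ref{comp} compares the results with earlier work, and Section \ref{simple} gives an example whose completion is an algebraic hypersurface.

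Reduced Planck units are used everywhere.

\section{The model}
\label{model}

We ask three things of the model:
\begin{enumerate}
\item Inflation, followed by a stiff era and, at late times, by a new accelerated phase.
\item Flat homogeneous sections, Einstein's equations and the dominant energy condition.
\item No incomplete geodesic.
\end{enumerate}
We start with the last requirement, which is geometrical.

By a {\it background} we mean a metric $-dt^2+a^2(t)\,d{\bf x}^2$, ${\bf x}\in\R^3$, in which $a$ takes all values in $(0,\infty)$ and $H=\dot a/a$ is a smooth, positive, non-increasing function of $a$. Since $\dot H=-(\rho+P)/2$, the last property is the NEC. A $C^k$ {\it extension} is a connected four-dimensional Lorentzian manifold, with a $C^k$ metric, that contains the background as an open set. A {\it completion} is an extension in which all geodesics, whether timelike, null or spacelike, are complete.

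Null geodesics have the affine parameter
\begin{equation}
\lambda=\int_0^a\frac{d\bar a}{H(\bar a)},\qquad d\lambda=a\,dt .
\end{equation}
It ranges over $(0,\infty)$, so the background itself is always past incomplete. If $\ell$ is the tangent vector and a prime denotes $d/d\lambda$, then
\begin{equation}\label{jacobi}
Q(\lambda)\equiv R_{\mu\nu}\ell^\mu\ell^\nu=-\frac{2\dot H}{a^2},\qquad a'=H,\qquad a''=-\frac{Q}{2}\,a .
\end{equation}
The last equation is linear and makes sense for $\lambda\leq0$ as soon as $Q$ does. We therefore make the following assumption, with $2\leq k\leq\infty$.

\medskip
\noindent{\bf (A)} The function $Q\in C^{k-2}(\R)$ is smooth for $\lambda\neq0$. The solution of $a''=-Qa/2$ with $a(0)=0$ and $a'(0)=H_i>0$ maps $\R$ onto $\R$ and satisfies $0<a'\leq H_{max}$ for some constant $H_{max}$.
\medskip

Let $b$ be the solution of the same equation with $b(0)=1/H_i$ and $b'(0)=0$, so that $a'b-ab'=1$. Taking $U=a(\lambda)$ as a new variable, define
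\begin{equation}
H(U)=a'(\lambda),\qquad c(\lambda)=\int_0^\lambda\frac{b'^2}{a'}\,d\bar\lambda,\qquad G(U)=b^2-ac .
\end{equation}
The functions $a,b,c$ and $G$ are of class $C^k$. Differentiating, one finds
\begin{equation}\label{G}
G-UG_U=\left(b-\frac{ab'}{a'}\right)^2=\frac1{H^2},\qquad G_{UU}=-\frac{Q}{H^4}.
\end{equation}
Thus the NEC says that $G$ is concave. In five-dimensional Minkowski space, with metric $\eta=-dU\,dW+d{\bf X}^2$ and ${\bf X}\in\R^3$, consider the closed set
\begin{equation}\label{M}
M=\left\{|{\bf X}|^2-UW=G(U)\right\}.
\end{equation}
For constant $G$ this is the de Sitter hyperboloid. In general, its part $U>0$ is Robertson's embedding of a flat universe \cite{robertson}.

\begin{proposition}\label{prop}
Under assumption (A), the metric $g$ induced on $M$ has the following properties.

(a) It is Lorentzian and of class $C^k$, and it is analytic if $Q$ is. The regions $U>0$ and $U<0$ are, respectively, an expanding and a contracting flat FLRW universe with scale factor $|U|$. They are separated by a null hypersurface $\Sigma\cong\R\times S^2$.

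(b) All its geodesics are complete.

(c) It is globally hyperbolic. If $Q\geq0$, its Cauchy surfaces are three-spheres.
\end{proposition}

\proofof
(a) Half the $\eta$-gradient of $|{\bf X}|^2-UW-G$ is the vector $\Xi$ with components $(\Xi^U,\Xi^W,\Xi^{\bf X})=(U,\,W+G_U,\,{\bf X})$. On $M$, by (\ref{G}),
\begin{equation}\label{normal}
\eta(\Xi,\Xi)=G-UG_U=H^{-2}>0 .
\end{equation}
Hence $M$ is a regular timelike hypersurface with normal $\Xi$. For $U\neq0$, put ${\bf X}=U{\bf x}$, so that $W=U|{\bf x}|^2-G/U$. Then
\begin{equation}\label{flrw}
g=\left(\frac GU\right)_UdU^2+U^2d{\bf x}^2=-\frac{dU^2}{U^2H^2(U)}+U^2d{\bf x}^2 .
\end{equation}
We orient time so that $U$ increases, and this gives the two FLRW regions.

The set $\Sigma=M\cap\{U=0\}$ is given by $|{\bf X}|=1/H_i$, with $W$ arbitrary. On its neighbourhood where $b>0$ and ${\bf X}\neq0$, use the coordinates $\lambda$, $v=(W-c)/(b+|{\bf X}|)$ and $\bm\omega={\bf X}/|{\bf X}|\in S^2$. By (\ref{M}), the inverse map is
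\begin{equation}
U=a,\qquad{\bf X}=(b+av)\,\bm\omega,\qquad W=c+2bv+av^2 .
\end{equation}
It gives $dU\,dW=(b'+a'v)^2d\lambda^2+2a'(b+av)\,d\lambda\,dv$. Using $a'b-ab'=1$, we get
\begin{equation}\label{null}
g=-2\,d\lambda\,dv+a^2dv^2+(b+av)^2d\bm\omega^2 .
\end{equation}
This is the null form of the metric used in \cite{yq}. It is non-degenerate and $C^k$, and $\Sigma=\{\lambda=0\}$ is null. The change of coordinates ${\bf x}=(v+b/a)\bm\omega$ is smooth for $\lambda\neq0$. Thus the three charts form a smooth atlas in which the metric and the embedding are $C^k$. If $Q$ is analytic, so is every function involved.

(b) Let $Y(\sigma)=(U,W,{\bf X})$ be a geodesic, with $\kappa=\eta(Y_\sigma,Y_\sigma)$. Its acceleration in Minkowski space is normal to $M$, say $Y_{\sigma\sigma}=-\chi\,\Xi$. Differentiating $\eta(\Xi,Y_\sigma)=0$ and using (\ref{normal}), we obtain
\begin{equation}\label{geo}
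\chi=H^2\left(\kappa-\tfrac12G_{UU}U_\sigma^2\right),\qquad U_{\sigma\sigma}=-\chi U,\qquad {\bf X}_{\sigma\sigma}=-\chi{\bf X},\qquad W_{\sigma\sigma}=-\chi(W+G_U).
\end{equation}
Since $(H^{-2})_U=-UG_{UU}$, the first two equations show that
\begin{equation}
E=\frac{U_\sigma^2}{H^2}+\kappa U^2
\end{equation}
is constant. Therefore $|U_\sigma|\leq H_{max}(|E|^{1/2}+|\kappa|^{1/2}|U|)$. By Gr\"onwall's inequality, $U$ and $U_\sigma$ are bounded on every bounded interval of $\sigma$, and then so are $\chi$ and $G_U$. The last two equations in (\ref{geo}) are now linear with bounded coefficients, so $Y$ and $Y_\sigma$ are bounded too. As $M$ is closed, the geodesic stays in a compact subset of $TM$ and can be continued. The argument covers every geodesic, including those contained in $\Sigma$.

(c) Write $U=T+Z$ and $W=T-Z$, so that $\eta=-dT^2+dZ^2+d{\bf X}^2$. A causal curve of $M$ is causal in Minkowski space. Along it $T$ is strictly monotonic, and $(Z,{\bf X})$ is a $1$-Lipschitz function of $T$. If $T$ were bounded above or below, the curve would have an endpoint, and this point would lie in $M$ because $M$ is closed. Hence $T$ takes every real value exactly once on each inextendible causal curve, and its level sets are Cauchy surfaces. They are given by
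\begin{equation}
|{\bf X}|^2+Z^2-G(T+Z)=T^2 .
\end{equation}
If $Q\geq0$, the left-hand side is a strictly convex function of $(Z,{\bf X})\in\R^4$ that tends to infinity at infinity. At $(-T,{\bf 0})$ its value is $T^2-H_i^{-2}<T^2$. The level set is therefore the boundary of a compact convex body with non-empty interior, that is, a three-sphere.
\finproof

We can now say exactly which backgrounds can be completed.

\begin{theorem}\label{th1}
For any background and any $2\leq k\leq\infty$, the following are equivalent:

(i) It has a globally hyperbolic $C^k$ completion.

(ii) It has a $C^k$ extension in which some null geodesic can be continued to $\lambda=0$.

(iii) The function $Q=-2\dot H/a^2$, regarded as a function of $\lambda$, is of class $C^{k-2}$ on $[0,\infty)$.
\end{theorem}

\proofof
Clearly (i) implies (ii). Under (ii), $R_{\mu\nu}\ell^\mu\ell^\nu$ is $C^{k-2}$ along the continued geodesic, which is (iii).

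Assume (iii). By (\ref{jacobi}), $H=a'$ has a finite limit $H_i$ at $\lambda=0$, and $H_i>0$ because $H$ is non-increasing. Extend $Q$ to $\lambda<0$ as a $C^{k-2}$ function that is smooth there, using Borel's lemma if $k=\infty$. Multiply the extension by a cutoff that equals $1$ near $[0,\infty)$ and vanishes for $\lambda<-\delta$. For small $\delta$ we have $H_i/2\leq a'\leq2H_i$ for all $\lambda\leq0$. Thus (A) holds, and Proposition \ref{prop} gives (i).
\finproof

\begin{remark}
There is no conflict with the singularity theorems. The theorem of \cite{bgv} applies to the half $U>0$, which is indeed incomplete, but the comoving congruence does not cross $\Sigma$. Penrose's theorem \cite{penrose} requires a non-compact Cauchy surface. The flat slices are not Cauchy surfaces of $M$, and the true ones are compact.
\end{remark}

\begin{remark}\label{rad}
Radiation that is present and conserved from the beginning adds a term proportional to $a^{-6}$ to $Q$, and so it rules out any completion. The radiation has to be created later, which is what happens in quintessential inflation.
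\end{remark}

\section{The scalar field}
\label{field}

The continuation chosen in the last proof need not solve any particular field equation. We now require the whole of $M$ to solve the Einstein-Klein-Gordon equations with a given smooth potential $V\geq0$ on $\R$. In a flat FLRW region these are
\begin{equation}\label{ekg}
3H^2=\tfrac12\dot\varphi^2+V,\qquad\dot H=-\tfrac12\dot\varphi^2,\qquad\ddot\varphi+3H\dot\varphi+V_\varphi=0 .
\end{equation}

Every maximal expanding solution with non-constant $\varphi$ is a background. Indeed, $H=0$ forces $\dot\varphi=V=V_\varphi=0$, which is an equilibrium, so $H$ stays positive. Moreover $\dot\varphi^2\leq6H^2$, so $H$ is non-increasing and $a^3H$ is non-decreasing. It follows that the solution exists for all later times and that $a\to\infty$. If $a$ were bounded away from zero in the past, $H$ and $\dot\varphi$ would be bounded there and the solution would exist for all earlier times. But $H$ is bounded below in the past, so this would give $a\to0$, a contradiction.

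Where $V>0$, the equations reduce, in the variable $N=\ln a$, to
\begin{equation}\label{auto}
\varphi_{NN}+\left(3-\tfrac12\varphi_N^2\right)\left(\varphi_N+\frac{V_\varphi}{V}\right)=0,\qquad H^2=\frac{V}{3-\frac12\varphi_N^2}.
\end{equation}
Note also that $Q=(\varphi')^2$.

\begin{theorem}\label{th2}
Consider a maximal expanding solution of (\ref{ekg}) with non-constant $\varphi$.

(i) It has a $C^2$ completion if and only if, as $a\to0$, the field tends to a point $\varphi_i$ where
\begin{equation}\label{top}
V(\varphi_i)\equiv3H_i^2>0,\qquad V_\varphi(\varphi_i)=0,\qquad V_{\varphi\varphi}(\varphi_i)=-p(p+3)H_i^2
\end{equation}
for a real number $p\geq1$. The completion can then be chosen to be a globally hyperbolic solution of the Einstein-Klein-Gordon equations with the same $V$, with three-spheres as Cauchy surfaces. The field is $C^1$, and for $1<p<2$ its equation holds across $\Sigma$ in the weak sense.

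(ii) It has a completion on which both the metric and the field are smooth if and only if, in addition, $p$ is an integer. The solution in (i) is then smooth, and it is analytic if $V$ is.

Every maximum satisfying (\ref{top}) gives exactly two such solutions, up to time translation and rescaling of $a$.
\end{theorem}

\proofof
Suppose that a $C^2$ completion exists. By Theorem \ref{th1}, $\varphi'$ is bounded near $\lambda=0$ and $H\to H_i\in(0,\infty)$. Hence $\varphi$ has a limit $\varphi_i$, and the vector $\bm\zeta=(\varphi-\varphi_i,\varphi_N)$ is $O(\lambda)=O(e^N)$ as $N\to-\infty$. The Friedmann equation gives $V(\varphi_i)=3H_i^2$. The limit of an orbit of (\ref{auto}) is an equilibrium, so $V_\varphi(\varphi_i)=0$.

The exponents of the linearized equation are the roots of $p(p+3)=-V_{\varphi\varphi}(\varphi_i)/H_i^2$. Suppose that both have real part smaller than $1$. Then there are a number $\beta<1$ and a Euclidean norm for which $d|\bm\zeta|/dN\leq\beta|\bm\zeta|$ near the equilibrium. For a fixed, sufficiently negative $N_1$, this gives
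\begin{equation}
|\bm\zeta(N_1)|\leq e^{\beta(N_1-N)}|\bm\zeta(N)|=O\!\left(e^{(1-\beta)N}\right)\longrightarrow0\qquad(N\to-\infty),
\end{equation}
and $\varphi$ is constant, contrary to our hypothesis. Since the roots add up to $-3$, they must be real and equal to $p\geq1$ and $-3-p$. This proves (\ref{top}).

Conversely, suppose that $\varphi\to\varphi_i$ and that (\ref{top}) holds. Since $\varphi_N^2\leq6$, equation (\ref{auto}) shows that $\varphi_{NN}$ is bounded as $N\to-\infty$. Together with the convergence of $\varphi$, this implies $\varphi_N\to0$. The equilibrium is a saddle, so the orbit is one of the two branches of its unstable manifold, which also proves the last assertion. By the unstable manifold theorem \cite{hartman}, this manifold is locally a smooth graph $\varphi_N=f(\varphi)$ with $f(\varphi_i)=0$ and $f_\varphi(\varphi_i)=p$, and it is analytic if $V$ is. The function
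\begin{equation}
y(\varphi)=(\varphi-\varphi_i)\exp\int_{\varphi_i}^\varphi\left(\frac p{f(\xi)}-\frac1{\xi-\varphi_i}\right)d\xi
\end{equation}
is a local coordinate with the same regularity, and it satisfies $y_N=py$. Hence
\begin{equation}\label{lin}
y(\varphi)=Ca^p,\qquad C\neq0 .
\end{equation}

Define $\varphi(U)$ for small $U$ of either sign by $y(\varphi)=CU^p$ if $p$ is an integer, and by $y(\varphi)=C|U|^p$ otherwise. Define $H(U)$ by $H^2=V/(3-f^2/2)$. For $U<0$ these functions again describe an orbit on the unstable manifold, with $a=|U|$. That orbit is a background, so both functions continue to all $U<0$, and $0<H\leq H_i$ on $\R$.

The functions $\varphi(U)$ and $H(U)$ are $C^1$ because $p\geq1$. For integer $p$ they are smooth, or analytic if $V$ is. Put $\lambda=\int_0^Ud\bar U/H$, which maps $\R$ onto $\R$. Then $Q=(\varphi')^2\geq0$ is continuous, and for integer $p$ it is smooth, or analytic if $V$ is. The inverse function $U=a(\lambda)$ is $C^2$. It satisfies $a''=-Qa/2$ for $\lambda\neq0$, and hence everywhere. Thus (A) holds and Proposition \ref{prop} applies.

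By (\ref{flrw}), the field equations hold on $M\setminus\Sigma$. Einstein's equations hold on $\Sigma$ by continuity. The Klein-Gordon equation holds across $\Sigma$ in the weak sense because $\nabla\varphi$ is continuous. It holds classically when $\varphi$ is $C^2$, that is, for $p=1$ and for $p\geq2$.

It remains to prove necessity in (ii). In a smooth completion, $y(\varphi)$ is a smooth function of $\lambda$ at $\lambda=0$ along a null geodesic. By (\ref{lin}) it is asymptotic to $C(H_i\lambda)^p$, so $p$ is an integer.
\finproof

Completeness therefore requires only the inequality $V_{\varphi\varphi}/V\leq-4/3$ at a maximum, and smoothness selects the values $-4/3,\,-10/3,\,-6,\dots$. These tachyonic masses are already known to be special for free fields in de Sitter space \cite{bem}. Since $V\geq0$, the completions satisfy the dominant energy condition everywhere. Since $0<H\leq H_i$ and $|\dot H|\leq3H^2$, every polynomial invariant of the Riemann tensor is bounded on $M$.

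The maximum is too steep for slow roll, but it can be made very narrow. To see this we use the reconstruction method \cite{sb}. For any function $H(\varphi)>0$, set
\begin{equation}\label{hj}
f=-\frac{2H_\varphi}{H},\qquad V=3H^2-2H_\varphi^2=H^2\left(3-\tfrac12f^2\right).
\end{equation}
Then $\dot\varphi=-2H_\varphi$, or equivalently $\varphi_N=f(\varphi)$, solves (\ref{ekg}) exactly. One has $V_\varphi=-H^2f\,(3-f^2/2+f_\varphi)$, so a zero of $f$ with slope $p\geq1$ satisfies (\ref{top}).

\begin{corollary}\label{cor}
Let $V>0$, and take an expanding solution with $\dot\varphi(t_1)>0$ and $\varphi(t)\geq\varphi_1\equiv\varphi(t_1)$ for $t\geq t_1$. For every $\delta>0$, one can change $V$ on $\varphi<\varphi_1$ alone, keeping it smooth and positive, so that the part $t\geq t_1$ of the solution lies in a smooth, geodesically complete solution with $\varphi_i=\varphi_1-\delta$.
\end{corollary}

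\proofof
Near $\varphi_1$ the solution defines functions $H(\varphi)$ and $f(\varphi)\in(0,\sqrt6)$ that satisfy (\ref{hj}). Extend $f$ smoothly to the left so that $|f|<\sqrt6$, $f>0$ on $(\varphi_i,\varphi_1]$, and $f=\varphi-\varphi_i$ near $\varphi_i$. Define $H$ and $V$ there by (\ref{hj}), matching $H$ at $\varphi_1$. Theorem \ref{th2} then applies with $p=1$.
\finproof

We now give an explicit analytic model. Take positive constants $h_i,\mu,\nu,\gamma,\varphi_e$ and $\Lambda$, with $\mu<\sqrt6$ and $\Lambda<12h_i^2$, and define
\begin{align}
h(\varphi)&=h_i\left[\cosh\frac\varphi\nu\right]^{-\mu\nu/2}\left[\frac{1+\cosh\gamma\varphi_e}{\cosh\gamma\varphi+\cosh\gamma\varphi_e}\right]^{\frac{\sqrt6-\mu}{2\gamma}},\\
F(\varphi)&\equiv-\frac{2h_\varphi}h=\mu\tanh\frac\varphi\nu+\frac{(\sqrt6-\mu)\sinh\gamma\varphi}{\cosh\gamma\varphi+\cosh\gamma\varphi_e}.
\end{align}
Choosing $H=h+\Lambda/(12h)$ in (\ref{hj}), we obtain
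\begin{equation}\label{POT}
V(\varphi)=\Lambda+\left(3-\frac{F^2}2\right)\left(h-\frac\Lambda{12h}\right)^2,\qquad f=F\,\frac{12h^2-\Lambda}{12h^2+\Lambda}.
\end{equation}
The width $\nu$ of the maximum is fixed by the condition
\begin{equation}\label{tune}
f_\varphi(0)=\left[\frac\mu\nu+\frac{(\sqrt6-\mu)\gamma}{1+\cosh\gamma\varphi_e}\right]\frac{12h_i^2-\Lambda}{12h_i^2+\Lambda}=1 .
\end{equation}
For the parameters used below, this gives $\nu=\mu$ to better than one part in $10^8$.

\begin{theorem}\label{th3}
Assume (\ref{tune}). The potential (\ref{POT}) is analytic on $\R$ and satisfies $V\geq\Lambda$. It has an exact flat solution, $\dot\varphi=-2H_\varphi$, that goes from de Sitter expansion at $\varphi=0$ to de Sitter expansion with $3H^2=\Lambda$. This solution is one half of an analytic, globally hyperbolic, geodesically complete solution of the Einstein-Klein-Gordon equations that obeys the dominant energy condition.
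\end{theorem}

\proofof
We have $|F|<\sqrt6$, so $V\geq\Lambda$. For $\varphi>0$, the function $h$ decreases from $h_i$ to $0$. Thus $f$ is positive between $\varphi=0$ and the unique point $\varphi_\infty>0$ where $12h^2=\Lambda$, and it vanishes at both ends. The solution of $\varphi_N=f$ runs from $0$ to $\varphi_\infty$, where $H=\sqrt{\Lambda/3}$. By (\ref{tune}), Theorem \ref{th2} applies with $p=1$.
\finproof

The effective equation of state is $w_{eff}=-1+f^2/3$. Take $\mu\ll1$, $\gamma\varphi_e\gg1$ and $\Lambda\ll h_i^2$. Then the field leaves the narrow maximum and rolls slowly along a plateau, where $w_{eff}\cong-1$. Near $\varphi_e$ it falls into a stiff era, with $w_{eff}\cong1$, and finally the cosmological constant takes over. In the half $U<0$ the same history runs backwards, with $\varphi$ replaced by $-\varphi$.

\section{Cosmological perturbations}
\label{pert}

From now on we take $\gamma=12$, $\varphi_e=2$ and $10^{-4}\leq\mu\leq8\times10^{-4}$. We give $\Lambda$ its observed value, $\Lambda\cong7\times10^{-121}$. With $z=e^{\gamma(\varphi-\varphi_e)}$, one has for $1\leq\varphi\leq3$
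\begin{equation}\label{logistic}
f=\frac{\mu+\sqrt6\,z}{1+z},\qquad f_\varphi=\gamma\,\frac{(f-\mu)(\sqrt6-f)}{\sqrt6-\mu},
\end{equation}
where the error in $f$ is smaller than $10^{-15}$. Integrating $dN=df/(ff_\varphi)$ gives
\begin{equation}\label{N}
N=\frac1{\gamma\mu}\ln\left(1-\frac\mu f\right)+\frac1{\sqrt6\,\gamma}\ln\frac f{\sqrt6-f}+\mbox{const}.
\end{equation}

The slow-roll parameters are $\epsilon=-\dot H/H^2=f^2/2$ and $d\ln\epsilon/dN=2f_\varphi$. To leading order,
\begin{equation}
n_s=1-f^2-2f_\varphi,\qquad r=8f^2,\qquad\alpha_s\cong-2\gamma ff_\varphi,\qquad{\cal P}=\frac{H^2}{4\pi^2f^2}.
\end{equation}
Inflation ends at $f=\sqrt2$. Introduce the variable $x=-\ln(1-\mu/f)$. By (\ref{N}), an observable scale leaves the Hubble radius ${\cal N}\cong x/(\gamma\mu)+0.2$ e-folds before the end, and
\begin{equation}\label{ns}
n_s\cong1-\frac{2\gamma\mu}{e^x-1},\qquad r\cong\frac{8\mu^2}{(1-e^{-x})^2}.
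\end{equation}
As $\mu\to0$ one recovers the familiar plateau value $n_s\cong1-2/{\cal N}$. A positive $\mu$ raises it.

Let a star denote the pivot scale $0.05\,{\rm Mpc}^{-1}$. We impose ${\cal P}_*=2.1\times10^{-9}$, which fixes $h_i\cong H_*$, and we take ${\cal N}_*$ from Eq.~(\ref{Nstar}) below with $\Theta=10^{-6}$. The formulas above then give:
\begin{center}
\begin{tabular}{c|ccccc}
$\mu$&${\cal N}_*$&$n_s$&$r$&$\alpha_s$&$H_*$\\ \hline
$1\times10^{-4}$&\ $57.5$\ &\ $0.966$\ &\ $1.8\times10^{-5}$\ &\ $-6.1\times10^{-4}$\ &\ $4.3\times10^{-7}$\\
$4\times10^{-4}$&$57.6$&$0.970$&$2.2\times10^{-5}$&$-6.0\times10^{-4}$&$4.8\times10^{-7}$\\
$8\times10^{-4}$&$57.7$&$0.974$&$2.8\times10^{-5}$&$-5.9\times10^{-4}$&$5.4\times10^{-7}$
\end{tabular}
\end{center}

The first row agrees with Planck 2018, $n_s=0.9649\pm0.0042$ \cite{planck}. The last agrees with the combination of ACT, Planck, lensing and baryon acoustic oscillations, $n_s=0.974\pm0.003$ \cite{act}. All three satisfy the bound $r<0.036$ \cite{bk}.

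The pivot scale exits at $\varphi_*\cong1.4$, more than $10^3$ e-folds after the field has left the maximum. The steep region that makes the spacetime complete therefore does not affect the observed spectrum.

\section{The reheating process}
\label{reheat}

Gravitational production of massless fields, when it acts alone, generically leaves too many gravitons at nucleosynthesis \cite{ft}. We assume instead that the field gives up a small fraction $\Theta$ of its energy on crossing $\varphi_R=\varphi_e+1/4$, at the start of the stiff era. Instant preheating \cite{fkl} is the usual mechanism for this. With prompt decay it gives $\Theta\sim g^2/(4\pi^3)$, so $\Theta=10^{-6}$ corresponds to a coupling $g\sim10^{-2}$.

To see that completeness survives, describe the transfer by
\begin{equation}
\ddot\varphi+\left(3H+\Gamma(\varphi)\right)\dot\varphi+V_\varphi=0,\qquad\dot\rho_r+4H\rho_r=\Gamma(\varphi)\dot\varphi^2,
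\end{equation}
where $\Gamma\geq0$ is smooth and supported near $\varphi_R$. We take $\rho_r=0$ until the field reaches that support, in accordance with Remark \ref{rad}. The half $U<0$, where $\varphi<0$, and a neighbourhood of $\Sigma$ are unchanged. In the expanding half, the total density and pressure satisfy $\rho\geq\Lambda$ and $0\leq\rho+P\leq2\rho$. Hence $H$ is positive and non-increasing, and $a\to\infty$. Proposition \ref{prop} again gives a smooth, complete, globally hyperbolic solution. The same holds when part of the radiation later becomes non-relativistic.

The remaining statements of this section are estimates. A subscript $R$ refers to the crossing of $\varphi_R$. Equations (\ref{logistic}) and (\ref{N}) give $H_R\cong0.73H_*$ and $\ln(a_R/a_{end})\cong0.11$. The radiation starts with temperature $T_1=(90\Theta/\pi^2g_*)^{1/4}H_R^{1/2}$, where $g_*=106.75$. Let $T_0$ be the present temperature and set $a=1$ today. Conservation of entropy then yields
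\begin{equation}\label{Nstar}
{\cal N}_*=\ln\frac{H_*T_0}{k_*T_1}+\frac13\ln\frac{3.91}{g_*}-\ln\frac{a_R}{a_{end}}\cong61.4+\frac12\ln H_*-\frac14\ln\Theta .
\end{equation}

The field energy falls as $a^{-6}$, so radiation dominates from $a\cong a_R\Theta^{-1/2}$ onwards. The reheating temperature is
\begin{equation}
T_{reh}\cong T_1\Theta^{1/2}\cong0.54\,H_R^{1/2}\Theta^{3/4}\sim3\times10^{10}\mbox{ GeV}.
\end{equation}
The fastest rate in the transition is of order $\gamma H_R$. On dimensional grounds, the gravitons and inflaton quanta produced there carry an energy density of order $(\gamma H_R)^4$ at most. Their ratio to the radiation is then $\gamma^4H_R^2/(3\Theta)\sim10^{-3}$, whereas nucleosynthesis tolerates about $10^{-1}$.

After the crossing, $\varphi_N\cong\sqrt6\,(1+\Theta a^2/a_R^2)^{-1/2}$. The field therefore freezes at $\varphi_F\cong\varphi_R+\sqrt6\,{\rm arcsinh}\,\Theta^{-1/2}\cong20.9$, where
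\begin{equation}
V(\varphi_F)-\Lambda\cong6H_*^2\,e^{-(\sqrt6+\gamma)(\varphi_F-\varphi_e)}\sim10^{-130}\ll\Lambda .
\end{equation}
The later evolution is the standard one with a cosmological constant. One may replace the tail of the potential by any other smooth non-negative one, for instance to obtain evolving dark energy, without losing completeness.

\section{Comparison with other quintessential models}
\label{comp}

In the model of \cite{hap}, one has $\dot H=-3H_e(2H-H_e)$ during inflation, where $H_e$ is a constant. Hence $Q\to\infty$, and by Theorem \ref{th1} no $C^2$ extension continues a single null geodesic through its initial boundary. That model also predicts $r\cong\frac{16}3(1-n_s)$, which is about $0.14$ for $n_s=0.974$ and is now excluded. The potential (\ref{POT}) removes both difficulties. It keeps an exact background, and it needs no matching point. Curiously, the double well $(\varphi^2-2/3)^2$ of \cite{hap} satisfies (\ref{top}) at the origin with $p=3$, but only its outer wall is used there.

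The necessity of (\ref{top}) uses only two derivatives of $V$. Hence no non-constant flat solution can be completed for a non-negative potential without a local maximum. This includes the Peebles-Vilenkin potential \cite{pv} and the monotonic quintessential $\alpha$-attractors \cite{do,klsy}. By Corollary \ref{cor}, the defect can be repaired without changing their predictions. The plateau of (\ref{POT}) is itself of $\alpha$-attractor type with a small tilt, and we claim no novelty for that shape.

Two points deserve a closer comparison with the literature on nonsingular inflation:
\begin{enumerate}
\item The complete scalar-field universes of \cite{em,easson} need positively curved FLRW sections. The theorem of \cite{be} shows that this is necessary, under the averaged NEC, if $a>0$ throughout a global FLRW chart. Its authors note that extensions through $a=0$ lie outside their hypotheses. Theorem \ref{th3} shows that this exception contains a realistic model. The homogeneous sections are exactly flat and the NEC holds at every point.

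\item The picture of two inflating regions joined along a null surface is due to Aguirre and Gratton \cite{ag}, who worked on a de Sitter background. The role of $\dot H/a^2$ and the coordinates in (\ref{null}) come from \cite{yq}, and sufficient conditions for local extensions of each differentiability class are in \cite{glq}. It was also found in \cite{yq}, by a slow-roll analysis, that a small-field potential can pass the local test while Starobinsky's fails it. The complete toy geometry of \cite{yq}, $a\propto1/\cosh(H_it)$, satisfies the NEC, but it recollapses and violates the dominant energy condition at the turnaround. What is added here is the global theorem for all backgrounds, the exact classification (\ref{top}) with the field equations solved on the whole spacetime, and a complete model compatible with observation.
\end{enumerate}

\section{The simplest model}
\label{simple}

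If one asks only for inflation followed by a stiff era, everything becomes algebraic. Take the quadratic equation of state
\begin{equation}
P=\rho-\frac{2\rho^2}{\rho_i},\qquad\rho_i=3H_i^2,
\end{equation}
which belongs to the polytropic family studied in \cite{chavanis}. It is reproduced by $H=H_i/\cosh(\sqrt{3/2}\,\varphi)$, that is, by the potential
\begin{equation}
V(\varphi)=\frac{3H_i^2}{\cosh^4\left(\sqrt{3/2}\,\varphi\right)} .
\end{equation}
Here $f=\sqrt6\tanh(\sqrt{3/2}\,\varphi)$, so $p=3$. For all real $U$ the solution is
\begin{equation}
\varphi=\sqrt{\frac23}\,{\rm arcsinh}\,U^3,\qquad H=\frac{H_i}{\sqrt{1+U^6}},\qquad w_{eff}=\frac{U^6-1}{U^6+1}.
\end{equation}
Solving (\ref{G}) with $G_U(0)=0$, we find that the complete spacetime is the sextic hypersurface
\begin{equation}
|{\bf X}|^2-UW=\frac1{H_i^2}\left(1-\frac{U^6}5\right).
\end{equation}
A stiff contracting universe passes through a de Sitter-like neck and emerges as a stiff expanding one. This example has no slow-roll stage, so it illustrates the geometry but does not fit the data.

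\section{Summary of the work}

We have shown that quintessential inflation with exactly flat sections need not begin in a singularity. A flat background obeying the NEC has a globally hyperbolic $C^k$ completion precisely when $\dot H/a^2$ is $C^{k-2}$ in the null affine parameter. For a canonical field with $V\geq0$, a $C^2$ completion exists precisely when the field comes from a maximum with $V_{\varphi\varphi}=-p(p+3)H^2$ and $p\geq1$. The metric and the field can be taken smooth precisely when $p$ is an integer. The potential (\ref{POT}) realizes $p=1$ in closed form. It gives a complete analytic spacetime obeying the dominant energy condition, and its spectrum agrees with current data.

These results have limits. Theorem \ref{th2} shows that the complete solution is necessarily a separatrix among the flat solutions, so its initial conditions are special. We have not proved that it is stable under inhomogeneous or quantum perturbations, and we have not addressed radiative corrections to the potential.

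\end{document}
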